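# Sharp squeezing over simplicial complexes and the open cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams-Florou proved that a chain complex over a finite-dimensional locally finite simplicial complex is locally contractible if and only if it is boundedly contractible over the open cone. We remove the dimension hypothesis. In dimension $n$ we replace boundedness by linear growth and find the optimal slope: for a canonical subdivision functor it is the width of the standard $n$-simplex, about $2/\sqrt n$. The width is also the optimal constant for Poincaré duality squeezing. For simplicial maps there are two optimal constants, the width for acyclic fibres and the inradius for contractible fibres. We also prove Adams-Florou's open cone conjecture for arbitrary maps of spaces, and disprove his two conjectures on triangular homotopy equivalences.

## 1. Introduction

All simplicial complexes are locally finite, but they may be infinite-dimensional. They carry the standard path metric $d$, in which each simplex is regular with edge length $\sqrt2$. Subdivisions are linear and are measured in the original complex. For $n\ge1$ put

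$$
w_n=\sqrt{\frac1{\lfloor (n+1)/2\rfloor}+\frac1{\lceil (n+1)/2\rceil}}\sim\frac2{\sqrt n},
\qquad
r_n=\frac1{\sqrt{n(n+1)}}\sim\frac1n .
$$

These are the width and the inradius of the standard $n$-simplex. As in [1], distances over the open cone $O(M^+)$ of a metric space $M$ are measured on $M\times\mathbb R$ by

$$
d_O((x,z),(x',z'))=\max\{\min\{z,z'\},0\}\,d(x,x')+|z-z'|.
$$

Let $\mathbb A$ be an additive category. An object of the Ranicki–Weiss category $\mathbb A^*(X)$ [9] assigns an object of $\mathbb A$ to each simplex of $X$. Morphisms are matrices with $f_{\tau\sigma}=0$ unless $\tau\le\sigma$. Reversing the inequality defines $\mathbb A_*(X)$, and $\mathbb A(X)$ denotes either category. Chain complexes are assumed bounded over each simplex.

### Previous results

The main theorem of Adams-Florou's thesis [1, Theorem 10.1], reworked in [4], assumes that $X$ is finite-dimensional. It states that $C\simeq0$ in $\mathbb A(X)$ if and only if $C\otimes\mathbb Z$ is boundedly contractible over $O(X^+)$. Here $C\otimes\mathbb Z$ is a sum of ever finer subdivisions of $C$, placed at increasing heights. The theorem was motivated by a remark of Ferry and Pedersen [5].

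The topological counterpart [1, 2] concerns a simplicial map $f$ of finite-dimensional complexes. Such a map has contractible fibres if and only if it is an $\epsilon$-equivalence for all $\epsilon>0$, if and only if $f\times1_{\mathbb R}$ is a bounded equivalence. For finite complexes the first equivalence is classical; see [11, §2.1].

There are accompanying *squeezing theorems* [1, 3, 4], in which a single small $\epsilon$ suffices. For chain complexes and Poincaré duality, the thesis obtains any $\epsilon<r_n/5$. The method of [1, 3] uses one map that sends the $\epsilon$-neighbourhood of every simplex into that simplex. It cannot go beyond $r_n$, because the centre of an $n$-simplex would then have to map into every facet.

Ranicki [8] characterised polyhedral homology manifolds by arbitrarily small Poincaré duality. In a related setting, Petit, Schapira and Waas [6] proved that compactly supported constructible sheaves at interleaving distance zero are isomorphic. To my knowledge, none of the optimal constants below was known, and the conjectures settled in Theorems C and E were open.

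### Algebraic results

For a subdivision $X'$ of $X$, Section 3 constructs a subdivision functor $S=S_{X'}$ from complexes in $\mathbb A(X)$ to complexes in $\mathbb A(X')$. Like the functor of [1], it takes the simplicial chains of $X$ to those of $X'$, up to equivalence. Unlike that functor, it involves no auxiliary choices. This matters when asking for an optimal constant; see §3.4, where we also treat the functor of [1].

The *size* of a matrix $\Gamma$ indexed by simplices of $X'$ is

$$\|\Gamma\|=\sup\{d(x,y):x\in s,\ y\in t,\ \Gamma_{ts}\ne0\}.$$

This differs by at most $2\operatorname{mesh}X'$ from the barycentre bound used in [1]. Call $\Gamma$ *star-small* if each such pair $x,y$ lies in the open star of some vertex of $X$.

Fix increasing heights $(z_j)_{j\in\mathbb Z}$ tending to $\pm\infty$, and subdivisions $X_j$ with $\sup_j z_j\operatorname{mesh}X_j<\infty$. Put

$$C\otimes\mathbb Z=\bigoplus_j S_{X_j}C,$$

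with the $j$th summand on $X\times\{z_j\}$. For a matrix on $C\otimes\mathbb Z$, let $b(j)$ be the $d_O$-size of its columns at height $z_j$. The matrix is *bounded* if $\sup_j b(j)<\infty$. Its *slope* is $\liminf_{j\to\infty}b(j)/z_j$.

**Theorem A.** *For any locally finite $X$ and any complex $C$ in $\mathbb A(X)$, the following are equivalent.*

1. *$C(\sigma)\simeq0$ for every simplex $\sigma$.*
2. *$C\simeq0$ in $\mathbb A(X)$.*
3. *$C\otimes\mathbb Z$ has a bounded contraction.*
4. *$C\otimes\mathbb Z$ has a contraction of slope $0$.*
5. *For some subdivision, $SC$ has a star-small contraction.*

*If $1\le\dim X=n<\infty$, they are also equivalent to the following.*

6. *$C\otimes\mathbb Z$ has a contraction of slope $<w_n$.*
7. *For some subdivision, $SC$ has a contraction of size $<w_n$.*

*In this case, moreover, $C\simeq D$ in $\mathbb A(X)$ whenever there are chain maps $f:SC\to SD$, $g:SD\to SC$ and homotopies $h:1\simeq gf$, $k:1\simeq fg$ with*

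$$\max\{\|f\|+\|g\|,\ \|h\|,\ \|k\|\}<w_n .$$

*For every $n$-dimensional $X$, the constant $w_n$ is optimal in all three places, already for finitely generated free abelian groups.*

The equivalence of (1) and (2) is known [7, Proposition 4.7]. Condition (5) is a squeezing criterion at one fixed scale, independent of dimension.

**Theorem B.** *Let $\dim X=n\ge1$, and let $\xi$ be a locally finite integral $m$-cycle on $X$. Suppose that for some subdivision $X'$ the mapping cone of*

$$\phi=-\cap\xi:\Delta_c^{m-*}(X')\longrightarrow\Delta_*(X')$$

*has a contraction $\Gamma$ with $\|\Gamma\|+2\operatorname{mesh}X'<w_n$. Then $X$ is a homology $m$-manifold. For each $n$ the constant is optimal, even for finite complexes and $m=n$.*

### Topological results

Let $q:Y\to M$ be a control map to a metric space. Following [2], a map $f:X\to Y$ is an *$\epsilon$-equivalence* if there are $g:Y\to X$, $h:1_X\simeq gf$ and $k:1_Y\simeq fg$ with

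$$d(qfh(x,t),qf(x))<\epsilon,\qquad d(qk(y,t),q(y))<\epsilon$$

for all $x,y,t$. Given an inverse and homotopies for $f\times1_{\mathbb R}$, let $b(z)$ be the supremum of the corresponding $d_O$-displacements of points at height $z$. The equivalence is *bounded* if $b$ is bounded, and its *slope* is $\liminf_{z\to\infty} b(z)/z$.

**Theorem C.** *For arbitrary spaces $X,Y$ and any control map $q$, the following are equivalent.*

1. *$f$ is an $\epsilon$-equivalence for all $\epsilon>0$.*
2. *$f\times1_{\mathbb R}$ is a bounded equivalence over $O(M^+)$.*
3. *$f\times1_{\mathbb R}$ is an equivalence of slope $0$.*

The equivalence of (1) and (2) was conjectured in [1, §3.2] and [2]. It was proved there for simplicial maps of finite-dimensional complexes with $q=1_Y$.

In the remaining theorems, $Y$ is a complex and $q=1_Y$. A homotopy equivalence is *$Y$-triangular* if $g,h,k$ can be chosen to restrict to a homotopy equivalence $f^{-1}(\sigma)\simeq\sigma$ for every closed simplex $\sigma$.

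**Theorem D.** *A simplicial map $f:X\to Y$ of locally finite complexes has contractible fibres if and only if it satisfies the conditions of Theorem C. If $1\le\dim Y=n<\infty$, then:*

*(a) $f$ has contractible fibres if and only if it is an $r_n$-equivalence, if and only if $f\times1_{\mathbb R}$ is an equivalence of slope $<r_n$.*

*(b) If $f$ is a $w_n$-equivalence, then $f$ itself is $Y$-triangular and has acyclic fibres.*

*For every $n$-dimensional $Y$, both constants are optimal.*

Adams-Florou conjectured that every $Y$-triangular equivalence is $Y$-triangularly homotopic to an $\operatorname{Sd}Y$-triangular one [3]. He also conjectured that a map is homotopic to a $Y$-triangular equivalence if and only if it is homotopic to an $\epsilon$-equivalence for all $\epsilon>0$ [2, §4]. Both conjectures are false.

**Theorem E.** *There is a simplicial $Y$-triangular equivalence of finite complexes that is homotopic neither to an $\operatorname{Sd}Y$-triangular equivalence nor to a $\frac13$-equivalence.*

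## 2. Preliminaries

We identify a simplex $\sigma$ with its vertex set. Write $|\sigma|$ for its dimension, $\hat\sigma$ for its barycentre and $\operatorname{st}\sigma$ for its open star. In barycentric coordinates put

$$\lambda_\sigma(x)=\sum_{v\in\sigma}x_v,\qquad N(\sigma)=\{\lambda_\sigma>0\}.$$

Our method is to test each simplex separately, using the whole of the large neighbourhood $N(\sigma)$.

**Lemma 1.** *The function $\lambda_\sigma$ is $\sqrt{|\sigma|+1}$-Lipschitz. If $\dim X=n$, it is $(1/w_n)$-Lipschitz, and each coordinate $x_v$ is $\sqrt{n/(n+1)}$-Lipschitz.*

*Proof.* On a simplex with $p$ vertices in $\sigma$ and $q$ outside, the gradient of $\lambda_\sigma$ has norm $\sqrt{pq/(p+q)}$. This is at most $\sqrt p$. When $p+q\le n+1$ it is at most $1/w_n$, and it is at most $\sqrt{n/(n+1)}$ if also $p\le1$. Integrate along paths. ∎

Taking $\sigma$ to be the support of $x$ shows that, in dimension $n$, a matrix of size $<w_n$ is star-small.

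Given a subdivision $X'$, write $L'$ for the induced subdivision of a subcomplex $L$. We will use the following fact.

> (∗) If $\lambda$ is linear on the simplices of $X'$, then each of $\{\lambda\ge c\}$ and $\{\lambda<c\}$ deformation retracts onto the largest subcomplex of $X'$ that it contains.

To see this, delete the coordinates of vertices outside the set, renormalise, and use the straight-line homotopy.

For $C$ in $\mathbb A^*(X)$ and a finite subcomplex $L$, let $C[L]=\bigoplus_{\tau\in L}C(\tau)$. This is a chain complex in $\mathbb A$. In particular, $C[\sigma]$ is the sum over all faces of $\sigma$.

**Lemma 2.** *(a) A map of complexes with finite, degreewise split filtrations is a chain equivalence if it is one on each graded piece.*

*(b) A chain map $C\to D$ in $\mathbb A^*(X)$ is an equivalence if and only if every $C(\sigma)\to D(\sigma)$ is, if and only if every $C[\sigma]\to D[\sigma]$ is.*

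*Proof.* By taking mapping cones, it suffices to treat contractibility. In (a), let $h$ be the sum of contractions of the graded pieces. Then $\partial h+h\partial=1+\nu$, where $\nu$ commutes with $\partial$ and strictly lowers the filtration. Hence

$$h(1-\nu+\nu^2-\cdots)\tag{2.1}$$

is a contraction.

The same formula works in $\mathbb A^*(X)$ when all $C(\sigma)$ are contractible, since each column involves only the faces of one simplex. A contraction in $\mathbb A^*(X)$ restricts to each $C[\sigma]$. Finally, if all $C[\sigma]$ are contractible, then so is $C(\sigma)=C[\sigma]/C[\partial\sigma]$, by induction on $|\sigma|$ and (a). ∎

## 3. Proof of Theorem A

We work in $\mathbb A^*(X)$. A complex in $\mathbb A_*(X)$ is, after negating degrees, a complex in $(\mathbb A^{\mathrm{op}})^*(X)$, and this defines $S$ in that case. The proofs carry over, because size and star-smallness are invariant under transposition, and slope is used only to bound the sizes of diagonal blocks.

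### 3.1 Canonical subdivision

The construction is a subdivided form of Ranicki's double chain dual [7, §5]. Orient all simplices. For $\rho\in X$ let

$$E(\rho)\subset\operatorname{Hom}(\Delta_*(\rho),\Delta_*(\rho'))$$

consist of the graded homomorphisms $\varphi$ with $\varphi(\tau)\in\Delta_*(\tau')$ for all $\tau\le\rho$. It is a subcomplex for the differential $\delta\varphi=\partial\varphi-(-1)^{|\varphi|}\varphi\partial$.

A basis of $E(\rho)$ is given by the maps $e_{s,\tau}$, for $\tau\le\rho$ and $s\in\tau'$, which send $\tau$ to $s$ and all other simplices to $0$. Restriction to a face $\pi\le\rho$ is a chain map $E(\rho)\to E(\pi)$. Define

$$
SC=\bigoplus_\rho E(\rho)\otimes C(\rho),\qquad
\partial(\varphi\otimes x)=\delta\varphi\otimes x+(-1)^{|\varphi|}\sum_{\pi\le\rho}\varphi|_\pi\otimes\partial_{\pi\rho}x .
$$

Here tensor products stand for finite direct sums, and element notation abbreviates matrices. Place $e_{s,\tau}\otimes C(\rho)$ on the simplex $s$. By local finiteness, $SC$ is a complex in $\mathbb A^*(X')$.

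The usual subdivision operators $\operatorname{sd}_\rho\in E(\rho)_0$ are cycles compatible with restriction. They define a chain map $\iota:C\to SC$ by $\iota(x)=\operatorname{sd}_\rho\otimes x$.

For $0\le a<1$, let $K_a(\sigma)$ be the finite subcomplex of $X'$ consisting of the simplices on which $\lambda_\sigma\ge1-a$. It increases with both $a$ and $\sigma$. We have $K_0(\sigma)=\sigma'$. For $a$ close to $1$, it contains every closed simplex of $X'$ lying in $N(\sigma)$. The *carrier* of $s\in X'$ is the smallest simplex of $X$ containing $s$.

**Lemma 3.** *(a) If $s$ has carrier $\sigma$, the inclusion $e_{s,\sigma}\otimes C(\sigma)\to SC(s)$ is a chain equivalence.*

*(b) For every $0\le a<1$, the map $\iota:C[\sigma]\to SC[K_a(\sigma)]$ is a chain equivalence, natural in $\sigma$.*

*(c) For subcomplexes $L\subset K\subset X$, we have $S\Delta_*(K,L)\simeq\Delta_*(K',L')$ in $\mathbb A^*(X')$.*

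*Proof.* (a) Let $J(\sigma,\rho)$ be the complex of cochains of $\rho$ supported on faces containing $\sigma$, graded negatively. Up to a shift, it is the augmented cochain complex of the simplex $\rho\setminus\sigma$. It is therefore contractible unless $\rho=\sigma$.

Filter $SC(s)$ by $|\rho|$. The graded pieces are sums of the complexes

$$\mathbb Zs\otimes J(\sigma,\rho)\otimes C(\rho),\qquad\rho\ge\sigma.$$

The piece $\rho=\sigma$ is the stated subcomplex and all the others are contractible. Apply Lemma 2(a).

(b) First let $a=0$, and filter both sides by the dimension of the carrier. Fix $\pi\le\sigma$. The argument for (a), with $\Delta_*(\pi',\partial\pi')$ in place of $\mathbb Zs$, shows that the part of $SC$ with carrier $\pi$ is equivalent to its subcomplex

$$\Delta_*(\pi',\partial\pi')\otimes J(\pi,\pi)\otimes C(\pi).$$

The map from $C(\pi)$ to this subcomplex is given by the fundamental cycle of $\pi'$, so it is an equivalence. This settles $a=0$.

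For any finite subcomplex $L\subset X'$, filter $SC[L]$ by the dimension of the index $\tau$ in $e_{s,\tau}$, which the differential never decreases. The graded pieces are sums of the complexes

$$\Delta_*(L\cap\tau')\otimes\Sigma^{-|\tau|}\Big(\bigoplus_{\rho\ge\tau}C(\rho)\Big),$$

where the last factor is regarded as a quotient complex of $C$. Only finitely many $\tau$ contribute.

By (∗), $K_a(\sigma)\cap\tau'$ is a deformation retract of the convex set $\tau\cap\{\lambda_\sigma\ge1-a\}$. For every $a<1$ it is thus contractible if $\tau$ meets $\sigma$, and empty otherwise. So $SC[K_0(\sigma)]\to SC[K_a(\sigma)]$ is an equivalence on graded pieces, and hence an equivalence.

(c) Evaluation $\varphi\otimes\rho\mapsto\varphi(\rho)$ is a chain map in $\mathbb A^*(X')$. By (a) it is an equivalence over each simplex. Apply Lemma 2(b). ∎

### 3.2 The implications

Lemma 2 gives (1)⇔(2). If (1) holds, Lemmas 3(a) and 2(b) give a contraction of $SC$ in $\mathbb A^*(X')$, for every $X'$. Its size is at most $\operatorname{mesh}X'$, which proves (3) and hence (4). If $X'$ is the barycentric subdivision, each simplex of $X'$ lies in an open vertex star, so this contraction is star-small. This proves (5).

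For the converses we use the following test.

> If a contraction of $SC$ takes simplices in $\sigma$ only to simplices in $N(\sigma)$, then $C[\sigma]\simeq0$.

Indeed, for $a$ close to $1$ the inclusion $SC[K_0(\sigma)]\to SC[K_a(\sigma)]$ is then null-homotopic. By Lemma 3(b) it is also an equivalence between complexes equivalent to $C[\sigma]$.

A star-small contraction passes the test for every $\sigma$, so (5)⇒(1) by Lemma 2(b).

The differential of $C\otimes\mathbb Z$ is block diagonal. So the $j$th diagonal block of any contraction is a contraction of $S_{X_j}C$, of size at most $b(j)/z_j$ when $z_j>0$. Assume (4) and fix $\sigma$. Some block has size $<1/\sqrt{|\sigma|+1}$, and by Lemma 1 it passes the test for $\sigma$. Thus (4)⇒(1). In dimension $n$, the same observation on blocks gives (4)⇒(6)⇒(7)⇒(5).

Now let $f,g,h,k$ be as in the theorem. Put $a=\|f\|/w_n$ and $b=\|g\|/w_n$. Choose $c<1$ at least as large as each of $a+b$, $\|h\|/w_n$ and $\|k\|/w_n$. Write $P_u=SC[K_u(\sigma)]$ and $Q_u=SD[K_u(\sigma)]$. By Lemma 1 there are composites

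$$P_0\xrightarrow{f}Q_a\xrightarrow{g}P_c,\qquad Q_0\xrightarrow{g}P_b\xrightarrow{f}Q_c,$$

and $h,k$ make them homotopic to the inclusions. All inclusions among the $P_u$, and among the $Q_u$, are equivalences, and they commute with $f$ and $g$. Therefore $f:P_0\to Q_a$ is an equivalence. We obtain equivalences, natural in $\sigma$,

$$C[\sigma]\xrightarrow{f\iota}SD[K_a(\sigma)]\xleftarrow{\ \iota\ }D[\sigma].$$

It remains to lift the first map through the second. For any diagram $\sigma\mapsto Z(\sigma)$ of complexes, the complex of natural graded maps $C[\,\cdot\,]\to Z$ is $\prod_\sigma\operatorname{Hom}(C(\sigma),Z(\sigma))$. The $\sigma$-component of its differential involves only faces of $\sigma$. If every $Z(\sigma)$ is contractible, (2.1) therefore contracts this complex.

Apply this to the mapping cone of the right-hand map $\iota$. It yields a natural chain map $F:C[\,\cdot\,]\to D[\,\cdot\,]$ with $\iota F\simeq f\iota$. Such a natural map is exactly a chain map in $\mathbb A^*(X)$. It is an equivalence by Lemma 2(b).

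### 3.3 Optimality

Let $T$ be an $n$-simplex of $X$. Write $T=\alpha*\beta$, where $\alpha$ has $p=\lfloor(n+1)/2\rfloor$ vertices. Put

$$\Lambda=\partial\alpha*\beta,\qquad u=\hat\beta-\hat\alpha,\qquad R(x)=x+p\big(\min_{v\in\alpha}x_v\big)u .$$

Then $|u|=w_n$, and $R:T\to\Lambda$ is a Lipschitz retraction. The coefficient of $u$ lies in $[0,1]$, so

$$d(x,y)\le w_n+d(Rx,Ry).\tag{3.1}$$

The deformation retraction $H(x,t)=(1-t)x+tR(x)$ satisfies $RH(x,t)=R(x)$. Define the *$R$-size* of a matrix by using $d(Rx,Ry)$ in place of $d(x,y)$.

**Lemma 4.** *For a subdivision of mesh $\mu$, the complex $\Delta_*(T',\Lambda')$ has a contraction of $R$-size $O(\mu)$.*

*Proof.* Apply cellular approximation to $H:T'\times I\to T'$, relative to $T\times0$. Work one cell $e$ at a time, inside the smallest subcomplex containing $H(\bar e)$. The resulting cellular map sends $T\times1\cup\Lambda\times I$ into $\Lambda$. It therefore induces a contraction $\Gamma$ of $\Delta_*(T',\Lambda')$.

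If $\Gamma_{ts}\ne0$, then $t$ is a face of a simplex meeting $H(s\times I)$. Since $RH(s\times I)=R(s)$, the $R$-size is at most $2\mu\operatorname{Lip}(R)$. ∎

Take $C=\Delta_*(T,\Lambda)$. It is not contractible in $\mathbb A^*(X)$, since $C(T)$ is a single copy of $\mathbb Z$. By Lemmas 3(c) and 4 and inequality (3.1), $SC$ has a contraction of size at most $w_n+O(\mu)$. Hence $C\otimes\mathbb Z$ has a contraction of slope at most $w_n$. This proves optimality in (6) and (7). Taking $D=0$ proves it for equivalences. ∎

### 3.4 The subdivision functor of [1]

The functor of [1] depends on simplicial approximations to the identity $\theta_i:\operatorname{Sd}^iX\to\operatorname{Sd}^{i-1}X$. For $\theta=\theta_1\cdots\theta_j$, the complex $\operatorname{Sd}_\theta C$ has a shifted copy of $C(\theta s)$ on the simplex $s$.

The choice of $\theta$ matters. Let $X=[0,1]$ and $C=\Delta_*(X,\{1\})$, and let each $\theta_i$ send midpoints to the right. Then $\operatorname{Sd}_\theta C$ is contractible and supported on one short edge, although $C$ is not contractible in $\mathbb A^*(X)$. So no positive constant works for each individual choice. The following proposition gives two ways to replace boundedness by a slope condition for this functor.

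**Proposition 5.** *Let $\dim X=n$, let $C$ be a complex in $\mathbb A^*(X)$, and form $C\otimes\mathbb Z$ using the functors of [1]. Then $C\simeq0$ in either of the following cases.*

*(a) For every choice of $(\theta_i)$ there is a contraction of slope $<w_n$.*

*(b) There is a contraction of slope $<c$ for one choice such that, for large $j$, the composite $\theta$ maps the $c$-neighbourhood of every simplex into that simplex.*

*Proof.* By [1, §8.3] there are chain maps $s_*:C\to\operatorname{Sd}_\theta C$ and $\theta_*:\operatorname{Sd}_\theta C\to C$ with $\theta_*s_*=1$. The first sends $C[\sigma]$ to simplices in $\sigma$. The second sends the summand on $t$ to $C(\theta t)$. If a contraction $\Gamma$ takes simplices in $\sigma$ to simplices in $\theta^{-1}(\sigma)$, then $\theta_*\Gamma s_*$ contracts $C[\sigma]$. Taking a suitable diagonal block proves (b).

For (a), fix $\sigma$. Let each $\theta_i$ send the barycentre of a simplex to a vertex of that simplex maximising $\lambda_\sigma$. Then $\theta$ maps every simplex in $N(\sigma)$ into $\sigma$, and Lemma 1 applies. ∎

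## 4. Proof of Theorem B

Order the vertices of $X'$ and use the Alexander–Whitney cap product. Put $\mu=\operatorname{mesh}X'/w_n$ and $b=\|\Gamma\|/w_n$, so that $b+2\mu<1$.

Fix $\sigma\in X$. For $0\le a<1$, let $P_a$ be the finite complex of cochains supported on simplices having a vertex with $\lambda_\sigma\ge1-a$. By (∗), it computes $H^*(X,\{\lambda_\sigma<1-a\})$. The set $\{\lambda_\sigma<1-a\}$ deformation retracts onto $\{\lambda_\sigma=0\}$, so all inclusions among the $P_a$ are quasi-isomorphisms. Similarly $K_a(\sigma)\simeq\{\lambda_\sigma\ge1-a\}\simeq\sigma$ is contractible.

By Lemma 1, $\lambda_\sigma$ varies by at most $\mu$ on each simplex of $X'$. Thus, for $a+\mu<1$, there are subcomplexes

$$\mathcal C_a=\operatorname{Cone}\big(\phi:P_a\to\Delta_*(K_{a+\mu}(\sigma))\big)\subset\operatorname{Cone}(\phi),$$

and the inclusions among them are quasi-isomorphisms. Every generator of $\mathcal C_0$ lies on a simplex of $K_\mu(\sigma)$. Hence $\Gamma(\mathcal C_0)\subset\mathcal C_{b+\mu}$, and so $\mathcal C_0$ is acyclic.

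Compose $\phi$ with the augmentation of $K_\mu(\sigma)$. We find that evaluation on $\xi$ is a quasi-isomorphism from $P_0$ to $\mathbb Z$ placed in degree $m$. The same then holds for every $P_a$.

Let $U$ be an open set that is a finite union of open simplices of $X'$. Call $U$ *good* if evaluation on $\xi$ is such a quasi-isomorphism on the cochains supported on those simplices. Taking $a$ close to $1$ shows that every $N(\sigma)$ is good. If $U$, $V$ and $U\cup V$ are good, so is $U\cap V$: map their Mayer–Vietoris sequence to $0\to\mathbb Z\to\mathbb Z^2\to\mathbb Z\to0$.

We claim that $\operatorname{st}\alpha\cap N(\beta)$ is good for all $\alpha,\beta\subset\sigma$ with $\beta\neq\emptyset$, where $\operatorname{st}\emptyset=X$. Use induction on the number of vertices of $\alpha$. For $\alpha=\alpha_0\cup\{v\}$, take

$$U=\operatorname{st}\alpha_0\cap N(v),\qquad V=\operatorname{st}\alpha_0\cap N(\beta).$$

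Their union is $\operatorname{st}\alpha_0\cap N(\beta\cup\{v\})$ and their intersection is $\operatorname{st}\alpha\cap N(\beta)$. This proves the claim.

With $\alpha=\beta=\sigma$, we see that $\operatorname{st}\sigma$ is good. For $x$ in the interior of $\sigma$, this says that $H^*(X,X\setminus x)$ is $\mathbb Z$ concentrated in degree $m$. Local homology is finitely generated, so $X$ is a homology $m$-manifold.

**Optimality.** Take $T=\alpha*\beta$, $\Lambda$ and $R$ from §3.3. With a new vertex $v$, form the $n$-sphere

$$M=\partial\alpha*\partial(\beta*v)*S^0 .$$

Then $M\cap T=\Lambda$. Let $X=M\cup T$ and $\xi=[M]$. The complex $X$ has a free facet, so it is not a homology manifold. Extend $R$ by the identity on $M$. Inequality (3.1) still holds.

Let $X'$ have mesh $\mu$. If $i:M\to X$ is the inclusion, then $\phi_X=i_*\phi_Mi^*$. So $\operatorname{Cone}(\phi_X)$ has a three-step filtration whose graded pieces are, up to shifts,

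$$\Delta^{n-*}(T',\Lambda'),\qquad\operatorname{Cone}(\phi_M),\qquad\Delta_*(T',\Lambda').$$

The outer pieces have contractions of $R$-size $O(\mu)$, by Lemma 4 and its transpose. So does the middle piece. This is the standard controlled duality of a PL manifold: the maps and homotopies in the dual-cell proof are carried by stars of simplices (see also [8]).

In (2.1) we now have $\nu^3=0$, so the resulting contraction has $R$-size $O(\mu)$. By (3.1), its size is at most $w_n+O(\mu)$. ∎

## 5. Proof of Theorem C

Clearly (2)⇒(3). The implication (3)⇒(1) follows from the slicing argument of [1], which we need in the following exact form.

**Lemma 6.** *If $f\times1_{\mathbb R}$ is an equivalence of slope $<\epsilon\le1$, then $f$ is an $\epsilon$-equivalence.*

*Proof.* Choose $z>0$ and $\kappa<\epsilon$ with $b(z)\le\kappa z$. Restrict the inverse and the homotopies to height $z$, and project away the factor $\mathbb R$.

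Suppose $d_O((x,z),(x',z'))\le\kappa z$. Then $z'>0$. If $z'\ge z$, then $d(x,x')\le\kappa$. If $z'<z$, then $z'd(x,x')\le\kappa z-(z-z')\le\kappa z'$, with the same conclusion. ∎

For (1)⇒(2), choose an inverse $g_i$ and homotopies $h_i,k_i$ with control $1/i$, for each $i\ge1$. These choices are unrelated, and we must join them with uniform control. We use a controlled version of the groupoid argument underlying Vogt's lemma [10].

Put $p_Y=q$ and $p_X=qf$. For $Z,W\in\{X,Y\}$, call a sequence of maps $u_i:Z\times I^l\to W$ *admissible* if there is a constant $B$ with

$$d(p_Wu_i(x,t),p_Zx)\le B/i\quad\text{for all }i,x,t.$$

Define a groupoid $\Pi(Z,W)$ as follows. Its objects are admissible sequences of maps $Z\to W$. Its morphisms are admissible sequences of homotopies, modulo admissible homotopies relative to the ends.

Composition with $f$ and with $g=(g_i)$ preserves admissibility. This gives functors

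$$f_*:\Pi(Z,X)\rightleftarrows\Pi(Z,Y):g_* .$$

The sequences $h=(h_i)$ and $k=(k_i)$ give natural isomorphisms $1\cong g_*f_*$ and $1\cong f_*g_*$. For instance, naturality of $h$ along a homotopy $u$ is witnessed by the admissible squares $(x,s,t)\mapsto h_i(u_i(x,s),t)$. Hence $f_*$ is fully faithful.

Let a superscript $+$ denote the shift $i\mapsto i+1$, which preserves admissibility. By fullness there are morphisms $\gamma:g\to g^+$ and $\eta:1_X\to gf$ with

$$(f\gamma)\circ k=k^+,\qquad f\eta=kf.$$

Then $f\big((\gamma f)\circ\eta\big)=k^+f=f\eta^+$. By faithfulness, $(\gamma f)\circ\eta=\eta^+$.

Choose representatives $\gamma_i$ and $\eta_i$. The identities $(f\gamma)\circ k=k^+$ and $(\gamma f)\circ\eta=\eta^+$ supply admissible squares $K_i:Y\times I^2\to Y$ and $H_i:X\times I^2\to X$ with these sides:

| | $s=0$ | $s=1$ | $t=0$ | $t=1$ |
|---|---|---|---|---|
| $K_i$ | $k_i$ | $k_{i+1}$ | $1_Y$ | $f\gamma_i$ |
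| $H_i$ | $\eta_i$ | $\eta_{i+1}$ | $1_X$ | $\gamma_if$ |

For $z=i+s$ with $i\ge1$ and $s\in[0,1]$, define

$$G(y,z)=(\gamma_i(y,s),z),\quad K(y,z,t)=(K_i(y,s,t),z),\quad H(x,z,t)=(H_i(x,s,t),z).$$

For $z\le1$, use the first coordinates from height $1$. These maps are continuous, and $H:1\simeq G(f\times1)$ and $K:1\simeq(f\times1)G$. They preserve height. If $B$ is a common admissibility constant, their displacements are at most $\sup_i(i+1)B/i=2B$. ∎

## 6. Proof of Theorem D

### 6.1 Fibres and carriers

Let $f:X\to Y$ be simplicial and put $F_\sigma=f^{-1}(\hat\sigma)$. In barycentric coordinates, define

$$m:\sigma\times F_\sigma\to f^{-1}(\sigma),\qquad m(y,x)_u=(|\sigma|+1)\,y_{f(u)}\,x_u .$$

Then $fm(y,x)=y$, and $m$ is a homeomorphism over the interior of $\sigma$. By local finiteness $m$ is proper. So for any convex polytope $K$ in a simplex of $Y$,

$$f^{-1}(K\cap\sigma)=f^{-1}(K\cap\partial\sigma)\ \cup_{(K\cap\partial\sigma)\times F_\sigma}\ (K\cap\sigma)\times F_\sigma .\tag{6.1}$$

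Deleting the coordinates $x_u$ with $f(u)\notin\sigma$ and renormalising gives a retraction $R_\sigma:f^{-1}N(\sigma)\to f^{-1}(\sigma)$. Following it by the projection of the product structure gives a retraction $\pi_\sigma:f^{-1}(\operatorname{st}\sigma)\to F_\sigma$.

**Lemma 7.** *(a) If the fibres over a subcomplex $L\subset Y$ are contractible, then $f^{-1}(K\cap L)\to K\cap L$ is a homotopy equivalence for every $K$ as above.*

*(b) Let $Y'$ be a subdivision of $Y$. Suppose that each $s\in Y'$ is assigned a convex polytope $K(s)\supset s$ in a simplex of $Y$, increasing with $s$, such that $f^{-1}K(s)$ is contractible. Then $f$ has an inverse and homotopies with*

$$fg(s)\subset K(s),\qquad k(s\times I)\subset K(s),\qquad fh(f^{-1}(s)\times I)\subset K(s).$$

*Proof.* Part (a) follows from (6.1), induction over simplices, and the gluing lemma for homotopy equivalences.

For (b), construct $g$ over the skeleta of $Y'$ with $g(s)\subset f^{-1}K(s)$. Let $k$ be the straight-line homotopy. The intersections of simplices of $X$ with the sets $f^{-1}(s)$ form a cell structure in which every $f^{-1}(s)$ is a subcomplex. Both $1_X$ and $gf$ carry $f^{-1}(s)$ into the contractible set $f^{-1}K(s)$. So $h$ can be constructed cell by cell. ∎

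### 6.2 The implications

Suppose the fibres are contractible. Apply Lemma 7 with $K(s)=s$ and a subdivision of mesh $<\epsilon$. This shows that $f$ is an $\epsilon$-equivalence for every $\epsilon>0$.

For the converse we apply the argument of [2] at barycentres. Let $f$ be an $\epsilon$-equivalence, and suppose the open $\epsilon$-ball about $\hat\sigma$ lies in $\operatorname{st}\sigma$. Then $\pi_\sigma g(\hat\sigma)$ is a point of $F_\sigma$, and $\pi_\sigma h$ contracts $F_\sigma$ to it. For each $\sigma$, the assumption on the ball holds when $\epsilon$ is small. If $\dim Y=n$, Lemma 1 shows that it holds for all $\sigma$ when $\epsilon=r_n$. Together with Theorem C and Lemma 6, this proves the first assertion and (a).

Now let $f$ be a $w_n$-equivalence. By Lemma 1, both $g(\sigma)$ and $h(f^{-1}(\sigma)\times I)$ lie in $f^{-1}N(\sigma)$. Applying $R_\sigma$ shows that $f^{-1}(\sigma)$ is nonempty and that its identity map factors through $\sigma$ up to homotopy. So $f^{-1}(\sigma)$ is contractible.

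Lemma 7(b), with $Y'=Y$ and $K(\sigma)=\sigma$, now shows that $f$ is $Y$-triangular. By (6.1),

$$H_i(F_\sigma)\cong H_{i+|\sigma|}(f^{-1}\sigma,f^{-1}\partial\sigma)\cong H_{i+|\sigma|}(\sigma,\partial\sigma).$$

Thus the fibres are acyclic, which proves (b).

### 6.3 Optimality

Let $T$ be an $n$-simplex of $Y$.

**The constant $w_n$.** With $\Lambda$ as in §3.3, let

$$X=(Y\times0)\cup(\Lambda\times I)\cup(T\times1),$$

a subcomplex of a product triangulation of $Y\times I$. Let $f$ be the projection. Deform $T\times1$ onto $\Lambda\times1$ by the homotopy of §3.3, and then collapse $\Lambda\times I$. This deformation retraction onto $Y\times0$ has displacement at most $w_n$ in $Y$. So $f$ is an $\epsilon$-equivalence for all $\epsilon>w_n$. But $F_T$ consists of two points, so it is not acyclic and $f$ is not $Y$-triangular.

**The constant $r_n$.** Fix a finite acyclic $2$-complex $A$ with $\pi_1A\ne1$, for example a spine of the punctured Poincaré homology sphere. Regard $A$ as a subcomplex of a simplex $P$.

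Choose a vertex $v\in T$ and replace it by the vertices of $P$. The simplices of $X$ are the simplices of $Y$ not containing $v$, together with the sets $(\sigma\setminus v)\cup\pi$, where $v\in\sigma\in Y$ and $\pi\le P$. When $\sigma=T$ we require $\pi\in A$. Let $f$ send $P$ to $v$ and fix the other vertices. Then $F_T\cong A$, and every other $F_\sigma$ is a point or a copy of $P$.

Let $K\subset T$ be a convex polytope such that $K_0=K\cap\partial T$ is nonempty. By (6.1) and Lemma 7(a), $f^{-1}K$ is homotopy equivalent to the homotopy pushout of

$$K_0\longleftarrow K_0\times A\longrightarrow A,$$

which is the join $K_0*A$. This join is acyclic because $A$ is acyclic. It is simply connected because $A$ is connected and $K_0\ne\emptyset$. Hence $f^{-1}K$ is contractible.

Take a subdivision $Y'$ of mesh $\mu$. For each vertex $u$ of $Y'$ in the interior of $T$, choose $u^*\in\partial T$ with $d(u,u^*)\le r_n$. For the other vertices put $u^*=u$. Let $K(s)$ be the convex hull of the points $u,u^*$, as $u$ runs over the vertices of $s$.

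Each $K(s)$ either misses the interior of $T$, or lies in $T$ and meets $\partial T$. In both cases its preimage is contractible. Also, every point of $K(s)$ is within $r_n+\mu$ of every point of $s$.

By Lemma 7(b), $f$ is an $\epsilon$-equivalence for every $\epsilon>r_n$. Taking products with $\mathbb R$ gives equivalences of slope at most $\epsilon$. Yet $F_T$ is not contractible. ∎

## 7. Proof of Theorem E

**Construction.** Keep the acyclic $2$-complex $A$. Choose $N\ge4$ so large that $A$ is a subcomplex of an $N$-simplex.

Let $X_0$ be the boundary of the cross-polytope with vertices $\pm e_0,\dots,\pm e_N$. Let $P$ be its facet spanned by the $-e_i$, and regard $A$ as a subcomplex of $P$. Let $Y_0$ be the boundary of the simplex with vertices $0,\dots,N,v_0$. Both $X_0$ and $Y_0$ are $N$-spheres.

The assignments $e_i\mapsto i$ and $-e_i\mapsto v_0$ define a simplicial map $X_0\to Y_0$. Its fibre $F_\sigma$ is a point if $v_0\notin\sigma$. Otherwise it is the nonempty simplex on $\{-e_i:i\notin\sigma\}$. By Theorem D, this map is a homotopy equivalence.

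Take a second copy $X_1\to Y_1$ and an edge $e=[v_0,v_1]$. Put

$$X=X_0\cup_{A\times0}(A\times I)\cup_{A\times1}X_1,\qquad Y=Y_0\cup e\cup Y_1 .$$

Extend the two maps to a simplicial map $f:X\to Y$ by the projection $A\times I\to e$.

The preimage of $e$ is $P\cup(A\times I)\cup P$. It is homotopy equivalent to the suspension of $A$, and so is contractible. The preimages of all other closed simplices are contractible by Lemma 7(a). By Lemma 7(b), $f$ is a $Y$-triangular equivalence.

**The obstruction.** Suppose $f'\simeq f$ is an $\operatorname{Sd}Y$-triangular equivalence or a $\frac13$-equivalence, with inverse $g$ and homotopies $h,k$. Let $\ell:Y\to[0,1]$ equal $i$ on $Y_i$ and be linear on $e$. It is $(1/\sqrt2)$-Lipschitz, and $1/(3\sqrt2)<1/4$.

First, $g(Y_i)\supset X_i$. Indeed $g_*[Y_i]=\pm[X_i]$, and this class is nonzero in $H_N(X,X\setminus x)$ whenever $x$ is interior to an $N$-simplex of $X_i$. So the compact set $g(Y_i)$ contains all such points $x$, and they are dense in $X_i$. Under either hypothesis on $f'$, it follows that

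$$\ell f'<\tfrac14\ \text{ on }X_0,\qquad\ell f'>\tfrac34\ \text{ on }X_1.\tag{7.1}$$

Thus $F=(\ell f')^{-1}(\frac12)=f'^{-1}(\hat e)$ lies in $U=A\times(0,1)$. The inclusion $F\to U$ is null-homotopic in both cases:

- In the triangular case, $F$ is contractible, because $\hat e$ is a vertex of $\operatorname{Sd}Y$.
- In the controlled case, $h$ contracts $F$ to $g(\hat e)$ inside $\{\frac14<\ell f'<\frac34\}$. This set lies in $U$ by (7.1).

Since $U$ is an ANR, some open neighbourhood $W$ of $F$ also has null-homotopic inclusion into $U$.

Let $\gamma:S^1\to A$ be an essential loop, and consider

$$\psi=\ell f'\circ(\gamma\times1):S^1\times I\to[0,1].$$

Take a close smooth approximation of $\psi$ and a regular value near $\frac12$. By compactness, the level set lies in $(\gamma\times1)^{-1}(W)$. By (7.1), it separates the two boundary circles of the annulus. It therefore contains an embedded circle homotopic to the core. The image of this circle lies in $W$, so it is null-homotopic in $U$. Projecting to $A$ shows that $\gamma$ is null-homotopic, a contradiction. ∎
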